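\documentclass[12pt,a4paper]{article}
\usepackage{geometry}
\usepackage{times}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\rho}{\varrho}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Naturals}{\mathbb N}
\newcommand{\Rationals}{\mathbb Q}
\newcommand{\Reals}{\mathbb R}
\newcommand{\Complexes}{\mathbb C}
\newcommand{\Cat}{\mathcal C}
\newcommand{\Hil}{\mathit{Hil}_{\Complexes}}
\newcommand{\LL}{\mathsf L}
\newcommand{\cc}{^{\perp\perp}}
\newcommand{\herm}[2]{\langle #1, #2\rangle}
\DeclareMathOperator{\image}{im}
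\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{An elementary route from dagger categories of orthosets \\ to the complex Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Paseka and Vetterlein showed that a dagger category of orthosets which fulfils five conditions and has an object of infinite rank is unitarily dagger equivalent to the category of separable complex Hilbert spaces. We give a short, self-contained proof. It needs no coordinatisation of lattices or projective spaces, and none of the theorems of Wigner, Sol\`er, Amemiya--Araki, or Bikchentaev.

Our tool is a single lemma: if two families of vectors have the same inner products, then twice a corner of a suitable projection maps one family to the other. From this lemma we obtain the ordering of the scalars, the completeness of the spaces, and the fullness of the representing functor.
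\end{abstract}

\section{Introduction}
\label{sec:introduction}

Quantum theory is formulated in complex Hilbert spaces, and it is an old problem to derive this model from assumptions that mention neither numbers nor limits. One tradition starts from the orthogonality relation, or from the lattice of subspaces that it determines; see \cite{Hol}. A younger one, going back to Abramsky and Coecke \cite{AbCo}, studies the category of Hilbert spaces together with the operation of taking adjoints. It led to the axiomatisation of Heunen and Kornell \cite{HeKo}.

Paseka and Vetterlein \cite{PaVe1} joined the two traditions. They consider dagger categories whose objects are orthosets, that is, sets with an orthogonality relation and a zero. Their main theorem says that five conditions, together with the presence of an object of infinite rank, determine the category of separable complex Hilbert spaces. Their proof coordinatises the lattice of subspaces of each object, and it turns morphisms into linear maps by the Fundamental Theorem of Projective Geometry and a version of Wigner's Theorem. Sol\`er's Theorem \cite{Sol} then identifies the scalars and yields completeness, and Bikchentaev's Theorem on sums of products of projections \cite{Bik} yields fullness.

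For related, purely categorical axioms, coordinatisation has been avoided by taking as vectors the morphisms out of a simple object \cite{Heu,HeKo,LaTo,PaVe2}. The works closest to ours are that of Lack and Tobin \cite{LaTo} and the sequel \cite{PaVe2} by Paseka and Vetterlein, neither of which assumes a monoidal structure. On this route the hardest step is still left to Sol\`er's Theorem. Di~Meglio and Heunen \cite{DiHe1,DiHe2} derive analytic completeness directly, but from postulated directed colimits, which are not among the hypotheses of \cite{PaVe1}.

We prove the theorem of \cite{PaVe1}, with its hypotheses unchanged, by an elementary argument. We too take morphisms as vectors. We then show that two families of vectors with the same inner products are related by a dagger monomorphism, provided that the first family is total (Lemma~\ref{lem:transport}). Applied to an orthonormal basis $(e_n)$, this gives the shift and all diagonal contractions. Applied to the families $e_n - e_{n+1}\lambda$ and $e_n\lambda - e_{n+1}$, it shows that a symmetric scalar $\lambda$ either satisfies $\lambda^2 \leq 1$ or admits a vector with coordinates $\lambda^{-n}$. The embedding of the scalars into $\Complexes$ and the completeness of the spaces follow in a few steps. Applied to the family of all vectors, the lemma gives fullness. We rely on no result of \cite{PaVe1}, and we quote only basic facts about dagger categories and complex Hilbert spaces.

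Several ideas are borrowed. The linear structure in Section~\ref{sec:functor}, including the argument for additive inverses, is adapted from \cite{Heu,HeKo,LaTo,PaVe2}, and the use of the square root of $-\id$ comes from \cite{PaVe1}. Lemma~\ref{lem:transport} is an operator version of Wilbur's device for transferring coordinates between orthogonal sequences \cite{Wil}. That device, vectors with geometrically decreasing coordinates, and the exclusion of infinitesimals are familiar from the work of Wilbur, Gross, and Keller and from the proofs of Sol\`er's Theorem \cite{Sol,Pre}; see \cite[Section~1]{Hol} for the history. Reducing fullness to unitary operators follows \cite{HeKo}. Our contribution is the short way in which Sections~\ref{sec:morphisms}--\ref{sec:equivalence} derive everything from one lemma. We do not reprove Sol\`er's Theorem in general: we exploit that all non-zero vectors can be normalised and that there is a central imaginary unit.

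Section~\ref{sec:preliminaries} fixes the terminology. Section~\ref{sec:functor} states the hypotheses and introduces the functor $\LL$, and Section~\ref{sec:morphisms} contains the key lemma. We embed the scalars into $\Complexes$ in Section~\ref{sec:scalars} and conclude with the main theorem in Section~\ref{sec:equivalence}.

\section{Orthosets and dagger categories}
\label{sec:preliminaries}

\begin{definition}
An {\it orthoset} is a set $X$ with a symmetric relation $\perp$ and an element $0$ such that $0 \perp x$ for all $x$, and $x \perp x$ only for $x = 0$. The elements other than $0$ are {\it proper}. The {\it rank} of $X$ is the supremum of the cardinalities of sets of pairwise orthogonal proper elements.
\end{definition}

For $A \subseteq X$, let $A^\perp$ consist of the elements orthogonal to all of $A$. If $A = A\cc$, then $A$, with the inherited structure, is called a {\it subspace}. For instance, $X^\perp = \{0\}$ is a subspace. If $x \perp y$, then $\{x\}\cc$ and $\{y\}\cc$ are orthogonal to each other. An orthoset is {\it unital} if it has a proper element $z$ with $\{z\}^\perp = \{0\}$. For proper $x$, the subspace $\{x\}\cc$ is unital, as it meets $\{x\}^\perp$ only in $0$.

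A map $g \colon Y \to X$ is an {\it adjoint} of $f \colon X \to Y$ if $f(x) \perp y$ is equivalent to $x \perp g(y)$ for all $x$ and $y$. In this case $f(0) = 0$, because $0 \perp g(f(0))$.

A {\it dagger category} is a category with an involutive contravariant functor $f \mapsto f^*$ that fixes the objects. We write composition as juxtaposition. A morphism $f$ is a {\it dagger monomorphism} if $f^*f = \id$, and a {\it dagger isomorphism} if it is in addition invertible. A {\it projection} is an endomorphism $p$ with $p = p^* = p^2$. A {\it strict square root} of a dagger automorphism $f$ is a dagger automorphism $r$ such that $r^2 = f$ and $r$ commutes with the same projections as $f$.

The category {\it has dagger biproducts} if it has a zero object and any two objects have a {\it dagger biproduct}: a coproduct $X \oplus Y$ whose coprojections $\iota_X, \iota_Y$ are dagger monomorphisms with $\iota_Y^*\iota_X = 0$. In this case the hom-sets are commutative monoids, composition and the dagger are additive, and $\iota_X\iota_X^* + \iota_Y\iota_Y^* = \id$ \cite[Chapter~2]{HeVi}.

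A {\it unitary dagger equivalence} is a dagger-preserving functor that is part of an adjoint equivalence whose unit and counit consist of dagger isomorphisms. By \cite[Lemma~V.1]{Vic}, a dagger-preserving functor has this property if and only if it is full, faithful, and surjective on objects up to dagger isomorphism.

\begin{example}
The separable complex Hilbert spaces and the bounded linear maps form a dagger category $\Hil$. Its objects are orthosets of at most countable rank, and the Hilbert space adjoint is an adjoint in the above sense. The restriction to countable rank and dimension is the standing convention of \cite{PaVe1}.
\end{example}

\section{The hypotheses and the functor $\LL$}
\label{sec:functor}

From now on, $\Cat$ is a dagger category whose objects are orthosets of at most countable rank, whose morphisms are maps, and in which $f^*$ is always an adjoint of $f$. We suppose that $\Cat$ has an object $W$ of infinite rank and satisfies the following conditions, labelled as in \cite{PaVe1}.
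\begin{itemize}
\item[(H1)] $\Cat$ has dagger biproducts.
\item[(H2)] For each subspace $A$ of an object $X$, the inclusions $\iota_A \colon A \to X$ and $\iota_{A^\perp} \colon A^\perp \to X$ are morphisms of $\Cat$ and exhibit $X$ as a dagger biproduct.
\item[(H3')] Non-zero morphisms between unital objects are invertible.
\item[(H4)] Of any two objects, one admits a dagger monomorphism into the other.
\item[(H5)] Each dagger automorphism has a strict square root.
\end{itemize}

A zero morphism factors through every object, in particular through $\{0\}$. Hence the zero morphisms are the maps with constant value $0$. Since $f(x) \perp g(y)$ is equivalent to $x \perp f^*g(y)$, we have for morphisms with a common codomain
\begin{equation} \label{fml:orthogonal}
f^*g = 0 \quad\text{if and only if}\quad \image f \perp \image g.
\end{equation}
For a subspace $A$, put $p_A = \iota_A\iota_A^*$. By (H2), this projection is the identity on $A$ and maps $A^\perp$ to $0$. We shall apply (H5) only to projections of this form, which are projections also in the orthoset sense of \cite{PaVe1}.

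By (H2), there is a unital object $I$. We fix it, together with a proper $z \in I$ such that $\{z\}^\perp = \{0\}$. We put
\[ F = \Hom(I,I), \qquad \LL(X) = \Hom(I,X), \qquad \LL(f)(u) = fu, \qquad \herm uv = u^*v. \]
The elements of $F$ are called {\it scalars} and those of $\LL(X)$ {\it vectors}. Scalars act on vectors from the right by composition, and $\herm{u\alpha}{v\beta} = \alpha^*\herm uv\beta$. We write $u \perp v$ if $\herm uv = 0$.

\begin{lemma} \label{lem:vectors}
Let $X \in \Cat$.
\begin{itemize}
\item[\rm (i)] For each proper $x \in X$, there is a vector $\hat x$ with image $A = \{x\}\cc$ such that $\herm{\hat x}{\hat x} = 1$ and $\hat x\hat x^* = p_A$.
\item[\rm (ii)] If $u \in \LL(X)$ is non-zero, then $x = u(z)$ is proper and $u = \hat x\alpha$ for an invertible scalar $\alpha$. In particular, $\herm uu = \alpha^*\alpha \neq 0$.
\item[\rm (iii)] For each $M \subseteq \LL(X)$, there is a projection $p$ of $X$ such that $pu = u$ for all $u \in M$, and $pv = 0$ for all $v \perp M$.
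\end{itemize}
\end{lemma}

\begin{proof}
Ad (i): By (H4), there is a dagger monomorphism between $I$ and $A$ in one direction or the other. It is injective, hence non-zero, hence invertible by (H3'). So there is a dagger isomorphism $h \colon I \to A$, and we take $\hat x = \iota_A h$.

Ad (ii): If $y \perp x$, then $u^*(y) \perp z$, so $u^*(y) = 0$ and $y \perp \image u$. Thus $\image u \subseteq \{x\}\cc$. It follows that $x$ is proper and $u = \hat x\hat x^*u$. The scalar $\alpha = \hat x^*u$ is non-zero and hence invertible by (H3').

Ad (iii): Let $A = \big(\bigcup_{u \in M} \image u\big)\cc$ and $p = p_A$. Then $pu = u$ for $u \in M$. If $v \perp M$, then $\image v \subseteq A^\perp$ by (\ref{fml:orthogonal}), and so $pv = 0$.
\end{proof}

By a {\it $*$-sfield} we mean a division ring with an involutive antiautomorphism.

\begin{proposition} \label{prop:linear}
$F$ is a $*$-sfield, and each $\LL(X)$ is a right linear space over $F$ with the anisotropic Hermitian form $\herm\cdot\cdot$. The functor $\LL$ is additive and faithful, and $\LL(f)$ is linear with adjoint $\LL(f^*)$. Moreover, $\LL(X \oplus Y)$ is the orthogonal sum of $\LL(X)$ and $\LL(Y)$ via $(u,v) \mapsto \iota_X u + \iota_Y v$.
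\end{proposition}

\begin{proof}
The non-zero scalars are invertible by (H3'). To find $-1$, let $\iota_1, \iota_2$ be the coprojections of $I \oplus I$. This orthoset is not unital: otherwise $\iota_1$ would be invertible, and $\iota_2^*\iota_1 = 0$ would give $\iota_2 = 0$. The vector $\iota_1 + \iota_2$ is non-zero, so it has the form $\hat x\alpha$, and there is a proper $y \perp x$. By (\ref{fml:orthogonal}),
\[ \iota_1^*\hat y + \iota_2^*\hat y \;=\; \alpha^*\hat x^*\hat y \;=\; 0. \]
As $\hat y \neq 0$, one of the two summands is non-zero. Dividing by it, we see that $1$ has an additive inverse.

Anisotropy holds by Lemma~\ref{lem:vectors}(ii). Faithfulness holds because each $x \in X$ lies in the image of a vector. The remaining assertions are immediate from the rules for biproducts.
\end{proof}

A family of vectors is {\it total} if only $0$ is orthogonal to all its members. Morphisms $f, g$ that agree on a total family are equal. Indeed, $f^*v - g^*v$ is orthogonal to the family for each $v$, so $f^* = g^*$ by faithfulness. An {\it orthonormal basis} is a total orthonormal family.

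\begin{lemma} \label{lem:basis}
Each $\LL(X)$ has an at most countable orthonormal basis. That of $\LL(W)$ is infinite.
\end{lemma}

\begin{proof}
A maximal orthonormal set $B$ is total by Lemma~\ref{lem:vectors}(ii). The elements $e(z)$, $e \in B$, are proper and pairwise orthogonal, so $B$ is at most countable. If $B$ is finite, totality gives $u = \sum_{e \in B} e\herm eu$ for all $u$, and the space is finite-dimensional. But $W$ contains, for each $n$, pairwise orthogonal proper elements $x_1, \ldots, x_n$. The vectors $\hat x_1, \ldots, \hat x_n$ are orthonormal and hence linearly independent.
\end{proof}

Let $\Sym F = \{a \in F \colon a^* = a\}$. For $a, b \in \Sym F$, we write $a \leq b$ if $b - a = \gamma^*\gamma$ for some $\gamma \in F$. By Lemma~\ref{lem:vectors}(ii), $\herm uu > 0$ for all $u \neq 0$. Taking $u = (\alpha,\beta) \in \LL(I \oplus I)$, we see that $\alpha^*\alpha + \beta^*\beta > 0$ unless $\alpha = \beta = 0$. Hence $\Sym F$ is a partially ordered group and $F$ has characteristic $0$. Inequalities are preserved by the maps $a \mapsto \alpha^*a\alpha$. They are also preserved by multiplication with positive rationals, since $\frac mn a = mn \cdot \frac1n a \frac1n$. In particular, $\leq$ extends the order of $\Rationals$.

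The next lemma is our only use of (H5).

\begin{lemma} \label{lem:i}
The centre of $F$ contains an element $i$ with $i^2 = -1$ and $i^* = -i$.
\end{lemma}

\begin{proof}
The morphism $(-1) \oplus (-1)$ acts on $\LL(I \oplus I) = F^2$ as $u \mapsto -u$. By faithfulness, it is a dagger automorphism that commutes with all endomorphisms. Its strict square root $r$ therefore commutes with each $\hat x\hat x^*$, so that $r\hat x = \hat x(\hat x^*r\hat x)$. By Lemma~\ref{lem:vectors}(ii), $ru \in uF$ for all $u \in F^2$.

Write $r(1,0) = (i,0)$ and $r(0,1) = (0,j)$. As $r(1,\alpha) = (i,j\alpha)$ is a multiple of $(1,\alpha)$, we get $j\alpha = \alpha i$ for all $\alpha$. Thus $i = j$ is central. Finally, $r^2 = (-1) \oplus (-1)$ gives $i^2 = -1$, and $r^*r = \id$ gives $i^*i = 1$.
\end{proof}

\section{The construction of morphisms}
\label{sec:morphisms}

The projections of Lemma~\ref{lem:vectors}(iii) suffice to produce all further morphisms that we need.

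\begin{lemma} \label{lem:transport}
Let $(u_j)$ be a total family in $\LL(X)$, and let $(v_j)$ be a family in $\LL(Y)$ with $\herm{v_j}{v_k} = \herm{u_j}{u_k}$ for all $j, k$. Then there is a dagger monomorphism $h \colon X \to Y$ with $hu_j = v_j$ for all $j$.
\end{lemma}

\begin{proof}
In $\LL(X \oplus Y)$, we have $(u_j,v_j) \perp (u_k,-v_k)$ for all $j, k$. So there is a projection $p$ with $p(u_j,v_j) = (u_j,v_j)$ and $p(u_j,-v_j) = 0$ for all $j$. Adding and subtracting these equations gives
\[ 2p(u_j,0) \;=\; (u_j,v_j) \;=\; 2p(0,v_j). \]
Hence $h = 2\,\iota_Y^*p\,\iota_X$ satisfies $hu_j = v_j$ and $h^*v_j = u_j$. By totality, $h^*h = \id$.
\end{proof}

We fix an orthonormal basis $e_0, e_1, \ldots$ of $H = \LL(W)$. By totality, a vector $u \in H$ is determined by its {\it coordinates} $\herm{e_n}{u}$. Lemma~\ref{lem:transport} provides a dagger monomorphism $s \colon W \to W$ with $se_n = e_{n+1}$, the {\it shift}. Comparing coordinates, we find $s^*e_0 = 0$ and $s^*e_{n+1} = e_n$. Thus, if $u$ has the coordinates $\xi_0, \xi_1, \ldots$, then $su$ has the coordinates $0, \xi_0, \xi_1, \ldots$

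\begin{lemma} \label{lem:contraction}
Let $v_0, v_1, \ldots \in \LL(Y)$ be pairwise orthogonal, with $\herm{v_n}{v_n} \leq 1$. Then there is a morphism $t \colon W \to Y$ with $te_n = v_n$ for all $n$ and $\herm{tu}{tu} \leq \herm uu$ for all $u \in H$.
\end{lemma}

\begin{proof}
Write $1 - \herm{v_n}{v_n} = \beta_n^*\beta_n$. The vectors $(v_n, e_n\beta_n) \in \LL(Y \oplus W)$ are orthonormal. So there is a dagger monomorphism $h$ with $he_n = (v_n,e_n\beta_n)$, and $t = \iota_Y^*h$ is as required.
\end{proof}

\section{The scalars}
\label{sec:scalars}

We determine the order of $\Sym F$ by means of two lemmas. The first excludes certain sequences as coordinates of vectors, and the second provides others.

\begin{lemma} \label{lem:exclusion}
Let $u \in H$ have the coordinates $\xi_n$. If $\gamma^*\gamma \leq \xi_n^*\xi_n$ for all $n$, then $\gamma = 0$.
\end{lemma}

\begin{proof}
Suppose that $\gamma \neq 0$. Then all $\xi_n$ are non-zero, and $\alpha_n = \gamma\xi_n^{-1}$ satisfies $\alpha_n^*\alpha_n \leq 1$. By Lemma~\ref{lem:contraction}, there is a $t \colon W \to W$ with $te_n = e_n\alpha_n$. Comparing coordinates, we find $t^*e_n = e_n\alpha_n^*$. So $v = tu$ has the coordinates $\herm{t^*e_n}{u} = \alpha_n\xi_n = \gamma$. Consequently $v = e_0\gamma + sv$. The two summands are orthogonal, whence $\herm vv = \gamma^*\gamma + \herm vv$, a contradiction.
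\end{proof}

\begin{lemma} \label{lem:geometric}
Let $\lambda \in \Sym F$ be non-zero. Then $\lambda^2 \leq 1$, or $H$ contains a vector with the coordinates $\lambda^{-n}$.
\end{lemma}

\begin{proof}
Consider the vectors
\[ u_n = e_n - e_{n+1}\lambda, \qquad v_n = e_n\lambda - e_{n+1} \qquad (n \geq 0). \]
If some $u \neq 0$ is orthogonal to all $u_n$, its coordinates satisfy $\xi_n = \lambda\xi_{n+1}$. Then $\xi_n = \lambda^{-n}\xi_0$, so $\xi_0 \neq 0$ and $u\xi_0^{-1}$ has the coordinates $\lambda^{-n}$.

Otherwise $(u_n)$ is total. Both $\herm{u_m}{u_n}$ and $\herm{v_m}{v_n}$ equal $1 + \lambda^2$ if $m = n$, equal $-\lambda$ if $|m-n| = 1$, and vanish in all other cases. By Lemma~\ref{lem:transport}, there is a dagger monomorphism $h$ with $hu_n = v_n$. From $hsu_n = v_{n+1} = shu_n$ we get $hs = sh$. Hence the unit vector $w = he_0$ satisfies
\[ v_0 \;=\; h(e_0 - se_0\lambda) \;=\; w - sw\lambda. \]
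Taking the coordinate of index $0$ gives $\herm{e_0}{w} = \lambda$. Therefore
\[ 1 - \lambda^2 \;=\; \herm{w - e_0\lambda}{w - e_0\lambda} \;\geq\; 0. \qedhere \]
\end{proof}

In the classical situation, the morphism $h$ in this proof is multiplication by a Blaschke factor on the Hardy space.

Taking $\lambda = 2$, we obtain a vector $g \in H$ with the coordinates $2^{-n}$. We keep this notation.

\begin{proposition} \label{prop:order}
$\Sym F$ is totally ordered, and there is an additive, strictly increasing map $\rho \colon \Sym F \to \Reals$ that fixes $\Rationals$ pointwise.
\end{proposition}

\begin{proof}
We show that each $a \in \Sym F$ is comparable with $0$. We may assume $a \neq \pm 1$. Put $\lambda = (1-a)(1+a)^{-1}$. There cannot be both a vector with the coordinates $\lambda^n$ and one with the coordinates $\lambda^{-n}$. Their sum would contradict Lemma~\ref{lem:exclusion}, because
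\[ (\lambda^n + \lambda^{-n})^2 \;=\; 4 + (\lambda^n - \lambda^{-n})^2 \;\geq\; 4. \]
By Lemma~\ref{lem:geometric}, we conclude that $\lambda^2 \leq 1$ or $\lambda^{-2} \leq 1$. This means that $(1-a)^2 \leq (1+a)^2$ or $(1+a)^2 \leq (1-a)^2$, that is, $a \geq 0$ or $a \leq 0$.

Now let $a = \alpha^*\alpha > 0$. By Lemma~\ref{lem:exclusion} applied to $g$, there is an $n$ with $a > 4^{-n}$. For the same reason, there is an $m$ with $(\alpha^{-1})^*\alpha^{-1} > 4^{-m}$. Multiplying by $\alpha^*$ on the left and by $\alpha$ on the right gives $a < 4^m$. So every positive element lies between two positive rationals. Hence
\[ \rho(a) \;=\; \sup\{q \in \Rationals \colon q \leq a\} \;=\; \inf\{q \in \Rationals \colon a \leq q\} \]
defines a map $\Sym F \to \Reals$ that fixes $\Rationals$ and is positive on positive elements. The first expression is superadditive and the second is subadditive, so $\rho$ is additive.
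\end{proof}

\begin{proposition} \label{prop:subfield}
$F$ is isomorphic to a subfield of $\Complexes$ containing $\sqrt{-1}$, in such a way that $*$ becomes complex conjugation and $\leq$ the usual order.
\end{proposition}

\begin{proof}
Let $\alpha \in F$ and $b \in \Sym F$. For rationals $q \leq b \leq q'$, we have $q\,\alpha^*\alpha \leq \alpha^*b\alpha \leq q'\alpha^*\alpha$. Applying $\rho$ and letting $q$ and $q'$ tend to $\rho(b)$, we get
\begin{equation} \label{fml:rho}
\rho(\alpha^*b\alpha) \;=\; \rho(\alpha^*\alpha)\,\rho(b).
\end{equation}
For $a \in \Sym F$, the element
\[ \alpha \;=\; (a-i)(a+i)^{-1} \;=\; 1 - 2i(a+i)^{-1} \]
satisfies $\alpha^* = \alpha^{-1}$. By (\ref{fml:rho}) and the injectivity of $\rho$, $b$ commutes with $\alpha$, and hence with $a$. Since $F = \Sym F \oplus i\Sym F$ and $i$ is central, $F$ is commutative.

Now (\ref{fml:rho}) says that $\rho(ab) = \rho(a)\rho(b)$ for $a \geq 0$, and thus for all $a \in \Sym F$. The required embedding is $a + ib \mapsto \rho(a) + \sqrt{-1}\,\rho(b)$.
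\end{proof}

\section{The equivalence with the complex Hilbert spaces}
\label{sec:equivalence}

We now regard $F$ as a subfield of $\Complexes$. The usual proof of the Cauchy--Schwarz inequality applies, so $\|u\| = \sqrt{\herm uu}$ is a real-valued norm on each $\LL(Y)$.

\begin{lemma} \label{lem:series}
Let $w_0, w_1, \ldots \in \LL(Y)$ be pairwise orthogonal, with $\sum_k \|w_k\|^2 < \infty$. Then $\sum_k w_k$ converges in $\LL(Y)$.
\end{lemma}

\begin{proof}
Comparing coordinates gives $g = e_0 + \frac12 sg$. By iteration,
\[ g - \sum_{n<N} 2^{-n}e_n \;=\; 2^{-N}s^Ng, \]
which has norm $2^{-N}\|g\|$. So $g = \sum_n 2^{-n}e_n$ in norm.

Choose $k_0 < k_1 < \ldots$ with $\sum_{k \geq k_n}\|w_k\|^2 \leq 4^{-n}$. The vectors
\[ v_n \;=\; 2^n \sum_{k_n \leq k < k_{n+1}} w_k \]
are pairwise orthogonal and have norm at most $1$. The morphism $t$ of Lemma~\ref{lem:contraction} does not increase norms, so $tg = \sum_n 2^{-n}v_n$. Thus the partial sums of $\sum_k w_k$, which form a Cauchy sequence, have a convergent subsequence.
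\end{proof}

\begin{proposition} \label{prop:Hilbert}
$F = \Complexes$, and each $\LL(Y)$ is a separable Hilbert space.
\end{proposition}

\begin{proof}
Any real number $c > 0$ is the sum of a series of positive rationals $q_k$. Write $q_k = \gamma_k^*\gamma_k$ with $\gamma_k \in F$. By Lemma~\ref{lem:series}, $u = \sum_k e_k\gamma_k$ exists, and $c = \herm uu \in F$. As $i \in F$, it follows that $F = \Complexes$.

Let $B$ be an at most countable orthonormal basis of $\LL(Y)$. By Bessel's inequality, taking coordinates is a linear map $\LL(Y) \to \ell^2(B)$, and it is injective by totality. By Lemma~\ref{lem:series}, each $\xi \in \ell^2(B)$ is the image of the vector $\sum_{e \in B} e\,\xi_e$, which has the same norm as $\xi$. So $\LL(Y) \cong \ell^2(B)$.
\end{proof}

We arrive at the main theorem of \cite{PaVe1}.

\begin{theorem} \label{thm:main}
Let $\Cat$ be a dagger category of orthosets of at most countable rank, in which the dagger of each map is an adjoint of it. If $\Cat$ satisfies {\rm (H1)}, {\rm (H2)}, {\rm (H3')}, {\rm (H4)}, {\rm (H5)} and has an object of infinite rank, then $\Cat$ is unitarily dagger equivalent to $\Hil$.
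\end{theorem}

\begin{proof}
Each $\LL(f)$ has an adjoint and is therefore bounded, by the closed graph theorem. By Propositions~\ref{prop:linear} and~\ref{prop:Hilbert}, $\LL \colon \Cat \to \Hil$ is a faithful, dagger-preserving functor. It maps the $n$-fold biproduct of $I$ to a space of dimension $n$, and $W$ to a space of dimension $\aleph_0$. So it is surjective on objects up to dagger isomorphism. It remains to show that $\LL$ is full.

Let $U$ be a unitary operator on $\LL(X)$. Lemma~\ref{lem:transport}, applied to the families $(u)$ and $(Uu)$, where $u$ ranges over $\LL(X)$, shows that $U$ is in the image of $\LL$. Moreover, every bounded operator on $\LL(X)$ is a finite sum of unitary operators. Indeed, it has the form $2n(S_1 + iS_2)$ with $n \in \Naturals$ and self-adjoint contractions $S_1, S_2$, and $2S_k = U_k + U_k^*$ for the unitary operator $U_k = S_k + i\sqrt{1 - S_k^2}$. As $\LL$ is additive, all bounded operators on $\LL(X)$ are in its image.

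Finally, let $T \colon \LL(X) \to \LL(Y)$ be bounded. Then $\LL(\iota_Y)\,T\,\LL(\iota_X^*) = \LL(f)$ for some endomorphism $f$ of $X \oplus Y$, and hence $T = \LL(\iota_Y^*f\iota_X)$.
\end{proof}

\begin{remark}
We have used (H4) only for unital objects, and (H5) only for the automorphism $-\id$ of $I \oplus I$. The theorem therefore holds with these two hypotheses weakened accordingly.
\end{remark}

\end{document}
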